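\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NMM}{\mathcal{M}^*}
\newcommand{\Pext}{\tilde{Q}_{\ZZ}}
\newcommand{\ii}{\boldsymbol{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Spatial Recurrence\\ for Ergodic Fractal Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dym proved that a non-deterministic extended ergodic CP distribution is conservative under integer translations and satisfies pointwise ergodic theorems for translations. We give a short, self-contained proof. Conservativity follows in a few lines from an averaging identity and the absence of atoms. The same two facts give non-singularity and, together with the rising sun lemma, one ergodic theorem which contains both the discrete and the continuous version.
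\end{abstract}

\section{Introduction}

A CP distribution, in the sense of Furstenberg \cite{furst}, is the law of a random measure which is statistically unchanged when a $p$-adic cell, chosen according to its mass, is magnified to unit size. These distributions are a standard tool in the study of projections and equidistribution of fractal measures \cite{furst,hochman,local,equi}.

Although the definition concerns only magnification, Dym \cite{dym} showed that it also forces recurrence under translation, in analogy with a result of Host \cite{host} on $\times p$ invariant measures. His proof, which is the only one we know of, first replaces the system by an isomorphic system of chains of measures. It then matches the translation orbits with the orbits of a group of digit changes, and verifies Host's criterion for conservativity, which concerns a sequence of Radon--Nikodym derivatives. A further computation with these derivatives gives non-singularity. The ergodic theorems are then deduced from Hurewicz's theorem and the Chacon--Ornstein lemma.

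In this paper we work directly with the random measure and use none of these tools. The idea is the following. Cut $[0,1)$ into $p^n$ cells. The magnifications of a measure at these cells are normalized integer translates of one another, so a wandering set contains at most one of them. On the other hand, magnifying at a cell chosen according to mass reproduces the original distribution. The probability of a wandering set is therefore at most the expected mass of the heaviest cell, and this tends to zero.

Several ingredients are borrowed. Lemma~\ref{lem:sample} is a basic property of CP distributions \cite{furst,hochman}, and the product in Lemma~\ref{lem:atoms} also appears in the last step of Dym's adaptation of Host's argument. The link between recurrence and infinite mass in Proposition~\ref{prop:returns} is familiar from leafwise measures \cite{lind}. Lemma~\ref{lem:transport} is a mass transport formula of the kind used in Palm theory \cite{LT}; compare the quasi-Palm property in \cite{hochman}. For the ergodic theorem we adapt the method of F.~Riesz \cite{riesz32,riesz45}, together with the textbook device of first subtracting the expected limit \cite{KH}. A related elementary proof of the ratio ergodic theorem is given in \cite{KK}. Everything we need from these sources is proved below.

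\subsection{Terminology}
\begin{enumerate}
\item $\MM(\RR)$ is the space of positive Radon measures on $\RR$, with the separable metrizable topology of convergence against $C_c(\RR)$. Sets and functions are Borel. The pushforward of $\nu$ by a map $\rho$ is written $\rho\nu$, and $\int_a^b$ means $\int_{[a,b)}$.
\item We fix an integer $p\ge2$ and put $\Lambda_p=\{0,\dots,p-1\}$. For $\ii=(i_m)_{m\in\ZZ}\in\Lambda_p^{\ZZ}$ we write $\ii_-=(i_m)_{m\le0}$ and $\boldsymbol{\sigma}\ii=(i_{m+1})_{m\in\ZZ}$.
\item $[a_1,\dots,a_n)_{p^n}$ is the interval $[x,x+p^{-n})$ with $x=\sum_{m=1}^n a_mp^{-m}$.
\end{enumerate}

\subsection{Extended ECPS}
We recall the extended ergodic CP systems (ECPS) of \cite{dym}. For $\nu\ne0$ let $N\nu=\nu/\nu[1-m,m)$, where $m\ge1$ is the least integer for which the denominator is positive. Put $N0=0$ and $\NMM=N\MM(\RR)$. Since $N$ only rescales and ignores positive scalar factors, $N\rho N=N\rho$ for every invertible affine map $\rho$ of $\RR$. With $\rho_i(x)=px-i$, the magnification map on $\NMM\times\Lambda_p^{\ZZ}$ is
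\[
M_p(\nu,\ii)=(N\rho_{i_1}\nu,\boldsymbol{\sigma}\ii).
\]

\begin{definition}
An \emph{Extended Ergodic CP Distribution} (Extended ECPD) is an $M_p$-invariant, ergodic probability distribution $\Pext$ on $\NMM\times\Lambda_p^{\ZZ}$ which is \emph{adapted}: a random pair $(\nu,\ii)$ with this law satisfies
\[
\PP(i_1=j\mid\nu,\ii_-)=\nu[j)_p\qquad(j\in\Lambda_p).
\]
It is \emph{non-deterministic} if $\nu[i_1)_p<1$ with positive probability.
\end{definition}

Throughout the paper $\Pext$ is a non-deterministic Extended ECPD, $\PP$ and $\EE$ refer to $\Pext$, and $P$ is the law of the coordinate $\nu$. Adaptedness gives $\nu[0,1)=1$ almost surely.

\subsection{Results}
Let $t_x(y)=y-x$ and $t_x^*\nu=Nt_x\nu$. For every $\nu\in\MM(\RR)$,
\begin{equation}\label{eq:rules}
t_x^*t_y^*\nu=t_{x+y}^*\nu,\qquad\text{and}\qquad
t_k^*\nu=\frac{t_k\nu}{\nu[k,k+1)}\quad\text{if }\nu[k,k+1)>0.
\end{equation}
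The statements below are 1.11--1.14 and Lemma~4.5 in the arXiv version of \cite{dym}. The main one is the first.

\begin{theorem}\label{th:cons}
The action $\{t_k^*\}_{k\in\ZZ}$ on $\NMM$ is conservative with respect to $P$. That is, if $P(A)>0$ then $P(A\cap t_k^*A)>0$ for some integer $k\neq0$.
\end{theorem}

\begin{corollary}\label{cor:rec}
For $P$-almost every $\nu$ there are integers $k_n\to\infty$ with $t_{k_n}^*\nu\to\nu$.
\end{corollary}

Let $\tau(\nu)$ be the least integer $k\ge1$ with $\nu[k,k+1)>0$, let $t(\nu)=t^*_{\tau(\nu)}\nu$, and let $\JJ$ be the $\sigma$-algebra of $t$-invariant sets.

\begin{proposition}\label{prop:nonsing}
The map $t$ is a non-singular bijection of a set of full $P$-measure, and $\frac{dt^{-1}P}{dP}(\nu)=\nu[\tau(\nu),\tau(\nu)+1)$.
\end{proposition}

\begin{theorem}\label{th:disc}
If $f\in L^1(P)$, then for $P$-almost every $\nu$,
\[
\lim_{m\to\infty}\frac1{\nu[0,m)}\sum_{k=0}^{m-1}\nu[k,k+1)\,f(t_k^*\nu)=\EE_P(f\mid\JJ)(\nu).
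\]
\end{theorem}

\begin{theorem}\label{th:cont}
If $f:\NMM\to\mathbb{C}$ is bounded and $F^f(\nu)=\int_0^1f(t_x^*\nu)\,d\nu(x)$, then for $P$-almost every $\nu$,
\[
\lim_{T\to\infty}\frac1{\nu[0,T)}\int_0^Tf(t_x^*\nu)\,d\nu(x)=\EE_P(F^f\mid\JJ)(\nu).
\]
\end{theorem}

Our proof of Theorem~\ref{th:cont} needs only $F^{|f|}\in L^1(P)$ in place of boundedness.

\paragraph{Outline of the Paper.}
Section~\ref{sec:mag} proves two lemmas on magnification. Section~\ref{sec:cons} deduces conservativity from them, and Section~\ref{sec:erg} treats non-singularity and the ergodic theorems. Dym also proves his results on a larger factor which remembers $\ii_-$. Appendix~\ref{app} shows that our arguments cover this version too.

\section{Magnified Measures}\label{sec:mag}

Let $\nu_n$ be the pushforward of $\nu$ by $x\mapsto p^nx$. We do not normalize it, so $\nu_n[0,p^n)=1$ almost surely. For any $\eta\in\MM(\RR)$ and $x\in\RR$, the pair
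\[
\langle\eta,x\rangle=\bigl(t^*_{\lfloor x\rfloor}\eta,\;x-\lfloor x\rfloor\bigr)\in\NMM\times[0,1)
\]
describes $\eta$ and $x$ as seen from the unit cell containing $x$. Let $Q$ be the distribution $d\nu(x)\,dP(\nu)$ on $\NMM\times[0,1)$, and let $\xi=\sum_{m\ge1}i_mp^{-m}$.

\begin{lemma}\label{lem:sample}
For every $n\ge0$, the conditional law of $p^n\xi$ given $\nu$ is $\nu_n|_{[0,p^n)}$, and the pair $Z_n=\langle\nu_n,p^n\xi\rangle$ has law $Q$.
\end{lemma}

\begin{proof}
Put $K_n=\sum_{m=1}^ni_mp^{n-m}$. Since $\rho_{i_n}\cdots\rho_{i_1}(x)=p^nx-K_n$, the measure coordinate of $M_p^n(\nu,\ii)$ is $\mu_n=t^*_{K_n}\nu_n$. By \eqref{eq:rules},
\begin{equation}\label{eq:product}
\nu[i_1,\dots,i_n,j)_{p^{n+1}}=\nu[i_1,\dots,i_n)_{p^n}\cdot\mu_n[j)_p .
\end{equation}
Once $i_1,\dots,i_n$ are known, $\nu$ and $\mu_n$ determine each other. So adaptedness and invariance give $\PP(i_{n+1}=j\mid\nu,(i_m)_{m\le n})=\mu_n[j)_p$. By \eqref{eq:product} and induction,
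\begin{equation}\label{eq:digits}
\PP(i_1=a_1,\dots,i_n=a_n\mid\nu,\ii_-)=\nu[a_1,\dots,a_n)_{p^n}.
\end{equation}
Thus, given $\nu$, the sequence $i_1,i_2,\dots$ is distributed as the base $p$ digits of a point with law $\nu|_{[0,1)}$. This proves the first claim, and shows that $(\nu,\xi)$ has law $Q$ and that $K_n=\lfloor p^n\xi\rfloor$ almost surely. Hence $Z_n=(\nu,\xi)\circ M_p^n$ almost surely, and the second claim follows from invariance.
\end{proof}

Applying a function $f\ge0$ to the first coordinate of $Z_n$, we obtain the averaging identity
\begin{equation}\label{eq:average}
\int f\,dP=\EE\sum_{k=0}^{p^n-1}\nu_n[k,k+1)\,f(t_k^*\nu_n)\qquad(n\ge0).
\end{equation}
The weights in this sum are uniformly small when $n$ is large:

\begin{lemma}\label{lem:atoms}
Almost surely $\nu$ has no atoms in $[0,1)$, and
\[
\delta_n:=\EE\max_{0\le k<p^n}\nu_n[k,k+1)\longrightarrow0 .
\]
\end{lemma}

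\begin{proof}
Let $q(\nu,\ii)=\nu[i_1)_p\le1$. By non-determinism $\PP(q\le c)>0$ for some $c<1$, and by ergodicity almost every forward orbit visits $\{q\le c\}$ infinitely often. So by \eqref{eq:product}, almost surely
\[
\nu\{\xi\}\le\nu[i_1,\dots,i_n)_{p^n}=\prod_{m=0}^{n-1}q\circ M_p^m\longrightarrow0 .
\]
As $\xi$ has conditional law $\nu|_{[0,1)}$, this measure almost surely has no atoms. Its distribution function is then uniformly continuous, so the maximum tends to zero almost surely. The maximum is at most $1$, so $\delta_n\to0$.
\end{proof}

Ergodicity and non-determinism will not be used again.

\section{Conservativity}\label{sec:cons}

The argument sketched in the introduction shows, with no extra work, that the returns to a set carry infinite mass.

\begin{proposition}\label{prop:returns}
For every $A\subseteq\NMM$ and $P$-almost every $\nu\in A$,
\[
R_A(\nu):=\sum_{k\ge0}\nu[k,k+1)\,1_A(t_k^*\nu)=\infty .
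\]
The same holds for the sum over $k\le0$.
\end{proposition}

\begin{proof}
Fix $0<c<\infty$, let $B=\{\nu\in A:R_A(\nu)\le c\}$, and take $f=1_B$ in \eqref{eq:average}. If the sum there is not zero, let $j$ be the index of its first non-zero term. Then $t_j^*\nu_n\in B$, and by \eqref{eq:rules} the sum is at most
\[
\sum_{k\ge j}\nu_n[k,k+1)\,1_A(t_k^*\nu_n)=\nu_n[j,j+1)\,R_A(t_j^*\nu_n)\le c\,\nu_n[j,j+1).
\]
Hence $P(B)\le c\,\delta_n$ for every $n$, and so $P(B)=0$. For the sum over $k\le0$, use the last non-zero term instead of the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cons} and Corollary~\ref{cor:rec}]
Each term of $R_A(\nu)$ is finite, so almost every $\nu\in A$ satisfies $t_k^*\nu\in A$ for infinitely many $k\ge1$. If $P(A)>0$, one of the countably many sets $A\cap t_{-k}^*A$, $k\ge1$, must therefore have positive measure. For the corollary, let $A$ range over a countable base of the topology of $\NMM$.
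\end{proof}

\section{Ergodic Theorems}\label{sec:erg}

By Proposition~\ref{prop:returns} with $A=\NMM$, the set
\[
\Omega=\{\nu\in\NMM:\ \nu[0,1)=1,\ \ \nu[0,\infty)=\nu(-\infty,0)=\infty\}
\]
has full measure. The map $t$ is a bijection of $\Omega$ with inverse $\nu\mapsto t^*_{-\tau_-(\nu)}\nu$, where $\tau_-(\nu)$ is the least $k\ge1$ with $\nu[-k,1-k)>0$. The $t$-orbit of $\nu\in\Omega$ consists of the measures $t_k^*\nu$ with $k\in\ZZ$ and $\nu[k,k+1)>0$.

\subsection{Non-Singularity}

\begin{lemma}\label{lem:transport}
For every integer $k\ge1$ and every $f\ge0$,
\[
\int\nu[k,k+1)\,f(t_k^*\nu)\,dP(\nu)=\int_{\{\nu[-k,1-k)>0\}}f\,dP .
\]
\end{lemma}

\begin{proof}
Let $a(\nu)=\min\{1,\nu[k,k+1)\}$ and $b(\nu)=\min\{1,\nu[-k,1-k)\}$. For a function $0\le h\le1$, apply \eqref{eq:average} to $a\cdot(h\circ t_k^*)$ and to $b\cdot h$. Writing $w_j=\nu_n[j,j+1)$, the two sums are
\[
\sum_{j=0}^{p^n-1}\min\{w_j,w_{j+k}\}\,h(t^*_{j+k}\nu_n)
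\qquad\text{and}\qquad
\sum_{j=0}^{p^n-1}\min\{w_{j-k},w_j\}\,h(t^*_j\nu_n).
\]
They have the same terms, apart from at most $k$ in each, and every term lies between $0$ and $\max_{0\le j<p^n}w_j$. So their expectations differ by at most $k\delta_n\to0$, and
\[
\int a\cdot(h\circ t_k^*)\,dP=\int b\cdot h\,dP .
\]
By scaling and monotone convergence this holds for all $h\ge0$. Take $h=f/b$ on $\{b>0\}$ and $h=0$ elsewhere. If $\nu[0,1)=1$ and $r=\nu[k,k+1)>0$, then $a(\nu)/b(t_k^*\nu)=\min\{1,r\}/\min\{1,1/r\}=r$. This gives the formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonsing}]
If $\nu\in\Omega$, $k\ge1$ and $\nu[k,k+1)>0$, then $\tau_-(t_k^*\nu)=k$ exactly when $\tau(\nu)=k$. Applying Lemma~\ref{lem:transport} to $f\cdot1_{\{\tau_-=k\}}$ and summing over $k$ therefore gives
\[
\int\nu[\tau(\nu),\tau(\nu)+1)\,f(t(\nu))\,dP(\nu)=\int f\,dP\qquad(f\ge0).
\]
This identifies $dt^{-1}P/dP$. The derivative is positive, so $t$ is non-singular.
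\end{proof}

In particular, almost every $t$-orbit avoids any given null set. So it makes no difference whether $\JJ$ is defined by strict invariance or by invariance modulo null sets. We use strictly invariant subsets of $\Omega$.

\subsection{Proof of Ergodic Theorems}

We need Riesz's rising sun lemma \cite{riesz32} in the following form.

\begin{lemma}[Riesz]\label{lem:sun}
Let $\lambda$ be a finite signed measure on $[0,b)$ without atoms, and let
\[
U=\{x\in[0,b):\ \lambda[x,T)>0\text{ for some }T\in(x,b]\}.
\]
Then $\lambda(U)\ge0$.
\end{lemma}

\begin{proof}
The function $s(x)=\lambda[0,x)$ is continuous on $[0,b]$, so $U\setminus\{0\}$ is open. Let $(\alpha,\beta)$ be one of its components and let $x\in(\alpha,\beta)$. The maximum of $s$ on $[x,b]$ is not attained in $[x,\beta)\subseteq U$, and $s\le s(\beta)$ on $[\beta,b]$ because $\beta\notin U$. Hence $s(x)\le s(\beta)$. Letting $x\downarrow\alpha$ gives $\lambda(\alpha,\beta)\ge0$, and we sum over the components.
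\end{proof}

Theorems~\ref{th:disc} and~\ref{th:cont} are the cases $g(\nu,x)=f(\nu)$ and $g(\nu,x)=f(t_x^*\nu)$ of the next theorem. Indeed, in these cases $g\langle\nu,x\rangle$ equals $f(t^*_{\lfloor x\rfloor}\nu)$ and $f(t_x^*\nu)$ respectively, for all $x\in\RR$.

\begin{theorem}\label{th:general}
Let $g\in L^1(Q)$ and $G(\nu)=\int_0^1g(\nu,x)\,d\nu(x)$. Then for $P$-almost every $\nu$,
\[
\lim_{T\to\infty}\frac1{\nu[0,T)}\int_0^Tg\langle\nu,x\rangle\,d\nu(x)=\EE_P(G\mid\JJ)(\nu).
\]
\end{theorem}

\begin{proof}
We may assume that $g$ is real. We may also assume that $\int_0^1|g(\nu,x)|\,d\nu(x)<\infty$ for every $\nu\in\NMM$, since almost every $t$-orbit avoids the null set of $\nu$ where this fails, and we can put $g=0$ there. Let $h$ be a finite version of $\EE_P(G\mid\JJ)$ which is constant on $t$-orbits in $\Omega$ and zero outside $\Omega$. Fix $\epsilon>0$ and put
\[
u(\nu,x)=g(\nu,x)-h(\nu)-\epsilon .
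\]
For any $\eta\in\MM(\RR)$, the formula $d\lambda_\eta(x)=u\langle\eta,x\rangle\,d\eta(x)$ defines a finite signed measure on each bounded interval, and
\begin{equation}\label{eq:equivariant}
\lambda_{c\,t_k\eta}=c\,t_k\lambda_\eta\qquad(c>0,\ k\in\ZZ).
\end{equation}
Let
\[
C=\Bigl\{\eta\in\MM(\RR):\ \sup_{T>0}\lambda_\eta[0,T)=\infty\Bigr\}.
\]
(Here and below $T$ can be restricted to the rationals, so the sets are Borel.) It is enough to prove $P(C)=0$. Indeed, for $\nu\in\Omega\setminus C$ the quantity
\[
\lambda_\nu[0,T)=\int_0^Tg\langle\nu,x\rangle\,d\nu(x)-(h(\nu)+\epsilon)\,\nu[0,T)
\]
is bounded above while $\nu[0,T)\to\infty$. So the upper limit of the averages is at most $h(\nu)+\epsilon$. We can then let $\epsilon\to0$ along a sequence, and repeat with $-g$.

By \eqref{eq:equivariant}, $C$ is invariant under integer translations and positive scalar multiples. Thus $C\cap\Omega\in\JJ$, and $\nu_n\in C$ exactly when the first coordinate of $Z_n$ is in $C$. Since $Z_n$ has law $Q$,
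\begin{equation}\label{eq:negative}
\EE\bigl[u(Z_n)1_C(\nu_n)\bigr]=\int_C(G-h-\epsilon)\,dP=-\epsilon P(C).
\end{equation}
By Lemma~\ref{lem:atoms} we can almost surely apply Lemma~\ref{lem:sun} to $\lambda_{\nu_n}$ on $[0,p^n)$. Call the resulting set $U_n$. By Lemma~\ref{lem:sample},
\[
\EE\bigl[u(Z_n)1_{U_n}(p^n\xi)\bigm|\nu\bigr]=\lambda_{\nu_n}(U_n)\ge0 .
\]
Multiplying by $1_C(\nu_n)$, integrating and comparing with \eqref{eq:negative}, we get
\begin{equation}\label{eq:bad}
\epsilon P(C)\le\EE\bigl[|u(Z_n)|\,1_{E_n}\bigr],\qquad\text{where }E_n=\{\nu_n\in C,\ p^n\xi\notin U_n\}.
\end{equation}

It remains to see that $E_n$ is unlikely. For integers $L\ge1$ let
\[
B_L=\{(\eta,x)\in\NMM\times[0,1):\ \eta\in C,\ \ \lambda_\eta[x,T)\le0\text{ for all }T\in(x,L]\}.
\]
By the definition of $C$, these sets decrease to the empty set. If $E_n$ occurs, then either $p^n\xi\ge p^n-L$ or, by \eqref{eq:equivariant}, $Z_n\in B_L$. Hence
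\[
\PP(E_n)\le L\delta_n+Q(B_L).
\]
Letting $n\to\infty$ and then $L\to\infty$ shows that $\PP(E_n)\to0$. The variables $u(Z_n)$ are integrable and all have the same law, so the right side of \eqref{eq:bad} tends to zero. Thus $P(C)=0$.
\end{proof}

\appendix
\section{Keeping the Past Digits}\label{app}

The larger factor in \cite[Section 2]{dym} consists of pairs $(\nu,\ii_-)$, with the distribution induced by $\Pext$. Identify $\ii_-$ with the $p$-adic integer $z=\sum_{j\ge0}i_{-j}p^j$, and let $z_m=\sum_{0\le j<m}i_{-j}p^j$. The sequence $\ii_-$ encodes the nested intervals $[-z_m,p^m-z_m)$, and Dym's translation $T_k$ moves all sufficiently large ones by $-k$. In other words,
\[
T_k(\nu,z)=(t_k^*\nu,\,z+k).
\]

Put $\omega=(\nu,z)$ and $\omega_n=(\nu_n,p^nz)$. After $n$ magnifications the past digits are $i_n,i_{n-1},\dots$, which encode $K_n+p^nz$. Hence $\omega\circ M_p^n=T_{K_n}\omega_n$. Also, \eqref{eq:digits} is already conditioned on all of $\omega$. So Lemma~\ref{lem:sample} and identity \eqref{eq:average} hold with $\omega,\omega_n,T_k$ in place of $\nu,\nu_n,t_k^*$, where $P$ is now the law of $\omega$ and masses are read from the measure coordinate. Lemma~\ref{lem:atoms} is unchanged.

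Apart from these facts, Theorems~\ref{th:cons} and~\ref{th:general} and Proposition~\ref{prop:nonsing} use only \eqref{eq:rules} for integer translations, which $T_k$ also satisfies. Their proofs therefore apply word for word, with $c\,t_k(\eta,z)=(c\,t_k\eta,z+k)$ in \eqref{eq:equivariant}. This gives conservativity of $\{T_k\}_{k\in\ZZ}$, non-singularity of $\omega\mapsto T_{\tau(\nu)}\omega$ with the same derivative, and the ergodic theorems on the larger factor.

\end{document}
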